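\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Asynchronous Majority Dynamics with Weak Signals:\\ The Threshold in Preferential Attachment Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $n$ agents in a network holds an independent binary signal that is correct with probability $1/2+\delta$. In each step a random agent announces the majority of her neighbors' announcements, using her signal to break ties. Bahrani, Immorlica, Mohan and Weinberg proved that for constant $\delta$, a preferential attachment tree ends in a correct majority with high probability.

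We determine exactly how small $\delta$ may be: their conclusion holds if and only if $\delta\gg\sqrt{\ln n/n}$. For $\delta\ll\sqrt{\ln n/n}$ the final majority is asymptotically a fair coin. More generally, we find the threshold for every affine preferential attachment tree. It has phase transitions at degree exponents $3$ and $5/2$, and is largest at $5/2$. We also prove that on every tree the dynamics stabilizes within $n^{1+o(1)}$ steps with high probability, whatever the diameter.
\end{abstract}

\section{Introduction}

A large group can decide well even if each member knows very little. If $n$ voters are independently correct with probability $1/2+\delta$, then their majority is correct with high probability as soon as $\delta\gg n^{-1/2}$. But voters talk before they vote, and some have far larger audiences than others. How much of the group's information survives the discussion?

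We study this question for \emph{asynchronous majority dynamics}, introduced by Feldman, Immorlica, Lucier and Weinberg~\cite{FILW}. Agents sit at the nodes of a graph and are initially silent. In each step a uniformly random agent announces the opinion held by the majority of those neighbors who have spoken. If there is a tie, she announces her private signal. Eventually nobody wishes to change, and we ask whether more than half of the final announcements are correct.

The answer depends on the graph. In a complete graph everyone repeats the first speaker. Bahrani, Immorlica, Mohan and Weinberg~\cite{BIMW} showed that preferential attachment trees and balanced $M$-ary trees do end in a correct majority with high probability. In their theorem $\delta$ is a constant, far above what a direct vote needs. A network could waste almost all of its signals and still succeed in that regime. The smallest $\delta$ for which the network succeeds measures how much it wastes.

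\subsection{Our Results and Techniques}

Fix $\gamma\in(0,1)$. Grow a rooted tree $G_n$ one node at a time, attaching each new node to an existing node with $k$ children with probability proportional to $\gamma k+1-\gamma$. These are the affine preferential attachment trees, and their degrees follow a power law with exponent $1+1/\gamma$. The case $\gamma=1/2$ is the Barab\'asi--Albert tree~\cite{BA} studied in~\cite{BIMW}.\footnote{In~\cite{BIMW} the root has an extra neighbor $v_0$ that receives no further edges. Counting $v_0$ as an agent, namely as the parent of the root, changes none of our estimates.} Let $p_n(\delta)$ be the probability, over both the tree and the dynamics, of stabilizing in a correct majority.

\begin{theorem}\label{thm:main}
Let
\[
\delta_n^*=\begin{cases}
n^{-1/2}&\text{if }0<\gamma<1/2,\\
\sqrt{\ln n/n}&\text{if }\gamma=1/2,\\
n^{\gamma-1}&\text{if }1/2<\gamma<2/3,\\
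n^{-1/3}/\ln n&\text{if }\gamma=2/3,\\
n^{-\gamma/2}&\text{if }2/3<\gamma<1.
\end{cases}
\]
For $\delta=\delta(n)\in[0,1/2]$, we have $p_n(\delta)\to1$ if and only if $\delta/\delta_n^*\to\infty$. More precisely:
\begin{itemize}
\item[(a)] If $\delta/\delta_n^*\to\infty$, then $p_n(\delta)\to1$.
\item[(b)] For every constant $\lambda>0$, $\limsup_n p_n(\lambda\delta_n^*)<1$.
\item[(c)] If $\delta/\delta_n^*\to0$, then $p_n(\delta)\to1/2$.
\end{itemize}
\end{theorem}

So for $\gamma<1/2$, discussion has the same threshold as a direct vote. The Barab\'asi--Albert tree is the first model in the family for which this fails. There, for $n^{-1/2}\ll\delta\ll\sqrt{\ln n/n}$, a vote before the discussion is almost always right, while a vote after it is a coin toss. Beyond $\gamma=2/3$, larger hubs make the network better again.

We also improve the time bounds of~\cite{BIMW}. They show that a tree of diameter $D$ stabilizes within $O(n(D+\ln n))$ steps, which can be quadratic in $n$.

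\begin{theorem}\label{thm:time}
For every tree on $n$ nodes and every $\delta\in[0,1/2]$, with probability $1-O(1/n)$ the dynamics stabilizes within $n\exp\big(O(\sqrt{\ln n\ln\ln n})\big)=n^{1+o(1)}$ steps. The implicit constants are absolute.
\end{theorem}

For preferential attachment trees, they show that a lasting correct majority is in place after $O(n\ln n/\ln\ln n)$ steps. Linear time is clearly necessary, and it suffices.

\begin{corollary}\label{cor:linear}
For constant $\delta\in(0,1/2]$, with probability $1-o(1)$, more than half of the nodes of $G_n$ announce the correct opinion at every step from $n\ln(6/\delta)$ on.
\end{corollary}

We do not determine the threshold for balanced $M$-ary trees, or the limit of $p_n(\lambda\delta_n^*)$. Nor do we address the conjecture of~\cite{BIMW} that every tree ends in a correct majority when $\delta$ is constant.

\paragraph*{Beyond Prior Tools.} The proof in~\cite{BIMW} separates two nodes by a high-degree node between them that is always correct. Its estimate for such a node needs the degree to be large compared with $\delta^{-2}$. At $\delta\approx\sqrt{\ln n/n}$, no node of the Barab\'asi--Albert tree comes close. That proof also stops the process early and gives up on $o(n)$ nodes, whereas we must resolve a margin of order $\sqrt{n\ln n}$.

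\paragraph*{New Tools.} The intuition for Theorem~\ref{thm:main} is that a node of degree $d$ polls about $d$ signals, which gives it a bias of about $\delta\sqrt d$, and then controls about $d$ votes. The final margin should therefore have mean $\delta\sum_v\deg(v)^{3/2}$ and variance $\sum_v\deg(v)^2$. At $\delta_n^*$, the mean matches the standard deviation.

To prove this, we show that a high-degree node usually \emph{ignores} any three given neighbors for all time, whether or not it is correct. Along a path these events are independent. This bounds the mean and variance of the final margin by sums over paths (Section~\ref{sec:concepts}), which we evaluate without logarithmic losses (Section~\ref{sec:margin}). Matching bounds come from nodes whose first announcement is made final by the order of updates alone. For Theorem~\ref{thm:time}, we use Harris's inequality to find adjacent pairs of nodes that never change again, and induct on the size of subtrees (Section~\ref{sec:stable}).

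\subsection{Related Work}

\paragraph*{Asynchronous Majority Dynamics.} The closest work is~\cite{BIMW}. We use its description of how changes travel along paths (Lemma~\ref{lem:chain}), and our closed nodes adapt its idea of a node that is safe against its neighbors on a path. Feldman et al.~\cite{FILW} obtain a correct consensus on bounded-degree expanders. Mohan and Pra{\l}at~\cite{MP} do so on connected binomial random graphs of sublinear degree. The main theorems of all three papers take $\delta$ constant.

\paragraph*{Synchronous Majority Dynamics.} Mossel, Neeman and Tamuz~\cite{MNT} and Tamuz and Tessler~\cite{TT} study aggregation and retention of information when all agents start with a public opinion. Very small initial leads have been analyzed on binomial random graphs; see for instance~\cite{SS,GS}. Kanoria and Montanari~\cite{KM} bound the bias needed for consensus on infinite regular trees. Benjamini, Zakharov and Zhukovskii~\cite{BZZ} study stabilization times on finite trees, also using nodes whose behavior is forced by their own subtrees.

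\paragraph*{Power-Law Networks.} Abdullah, Bode and Fountoulakis~\cite{ABF} prove consensus for a sampled majority rule on preferential attachment graphs, given a sufficiently large constant bias. Zhou and Lipowsky~\cite{ZL} found, by a mean-field analysis, that the exponent $5/2$ is special for relaxation times of majority dynamics on scale-free networks.

\section{Model and Preliminaries}\label{sec:prelim}

Let $G$ be a rooted tree on $n$ nodes. We write $P(u,v)$ for the path from $u$ to $v$, $d(u,v)$ for its length, and $P^\circ$ for a path $P$ without its endpoints. A \emph{leaf of $x$} is a child of $x$ that has no children. A \emph{twig of $x$} is a child of $x$ that has exactly one child, which is a leaf.

The signals $X(v)\in\{-1,1\}$ are independent and equal $1$ (correct) with probability $1/2+\delta$. We work in continuous time. Every node has an independent Poisson clock of rate $1$, and $\tau_v$ is the first ring of $v$. The announcement $C^t(v)$ is $0$ before $\tau_v$, and whenever $v$ rings it becomes
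\[
C^t(v)=\sgn\Big(\tfrac12X(v)+\sum_{u\sim v}C^{t}(u)\Big).
\]
The successive ringing nodes are independent and uniform, so this is the model of the introduction, with one step per ring. Running the dynamics with \emph{offset} $h\in\mathbb Z$ at a node means adding $h$ inside the sign at that node. By induction over the rings, all announcements are nondecreasing in the signals and in the offset. In particular $p_n(\delta)$ is nondecreasing in $\delta$.

The \emph{margin} is $S=\sum_vC^\infty(v)$, so a correct majority means $S>0$. We write $\E_G$, $\Var_G$ and $\Pr_G$ when the tree is held fixed. Unless stated otherwise, implicit constants depend only on $\gamma$.

\subsection{Tools from Prior Work}

The \emph{critical times} of~\cite{FILW,BIMW} are defined as follows. Set $T(u,u)=\tau_u$. If $x$ precedes $v$ on $P(u,v)$, then $T(u,v)$ is the first ring of $v$ after $T(u,x)$. Thus $T(u,v)$ is a sum of $k=d(u,v)+1$ independent standard exponentials, and
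\begin{equation}\label{eq:mgf}
\E e^{T(u,v)/2}=2^k,\qquad \E e^{-T(u,v)}=2^{-k}.
\end{equation}

\begin{lemma}[\cite{FILW,MNT}; see {\cite[Section 2.1]{BIMW}}]\label{lem:basic}
Condition on the clocks, and let $\tau_v\le t\le\infty$. Then $C^t(v)$ is an odd, nondecreasing, $\pm1$-valued function of $\{X(u):T(u,v)\le t\}$. Every odd, nondecreasing, $\pm1$-valued function of the signals has mean at least $2\delta$.
\end{lemma}

\begin{definition}
A path $x_0,\dots,x_k$ is a \emph{chain} if each $x_i$ changes its announcement at time $T(x_0,x_i)$, and for $i\ge1$ the new value is the one that $x_{i-1}$ holds at that moment. The chain \emph{ends} with the change of $x_k$.
\end{definition}

\begin{lemma}[{\cite[Proposition 1]{BIMW}}]\label{lem:chain}
Every change of announcement ends a chain. This also holds with a constant offset.
\end{lemma}

Appendix~\ref{app:prelim} repeats the short proof in order to cover offsets. There are finitely many paths, so the process stabilizes almost surely. Every leaf then agrees with its parent.

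\section{Key Concepts}\label{sec:concepts}

In this section and the next, $\delta\le1/4$. We first define what it means for a node to ignore a path through it.

\begin{definition}
Let $y$ lie on a path $P$. The \emph{branch} $B(y,P)$ consists of $y$ and the subtrees rooted at those children of $y$ that are not on $P$. Run the dynamics on the branch alone twice, with the same clocks and signals, using offsets $-3$ and $3$ at $y$. We call $y$ \emph{closed} if its announcements agree in the two runs at all times, and \emph{open} otherwise. Let $\pi(y,P)$ be the supremum over $\delta\in[0,1/4]$ of the probability that $y$ is open.
\end{definition}

The branches along $P$ are disjoint. At most three edges leave $B(y,P)$, all of them at $y$. By monotonicity, the announcements of $y$ in $G$ therefore lie between those of the two runs. So if $y$ is closed, its whole trajectory is determined by the clocks and signals in its branch, and no influence passes through it. Define
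\[
I(G)=\sum_{P}\ \prod_{y\in P^\circ}\pi(y,P),\qquad
J(G)=\sum_{P}\ \sum_{z\in P}\ \prod_{y\in P^\circ\setminus\{z\}}\pi(y,P),
\]
where $P$ ranges over the $n^2$ paths $P(u,v)$.

\begin{proposition}\label{prop:moments}
For every tree, $2\delta n\le\E_GS\le2\delta I(G)$. Moreover, for every $t\le\infty$ and every $\phi:\{-1,0,1\}\to[-1,1]$, we have $\Var_G\sum_v\phi(C^t(v))\le2J(G)$.
\end{proposition}
\begin{proof}
The lower bound is Lemma~\ref{lem:basic}. For the upper bound, note that $\E_GS=0$ at $\delta=0$, and
\[
\frac{d}{d\delta}\E_GS=\sum_{u,v}\Big(\E_G[C^\infty(v)\mid X(u)=1]-\E_G[C^\infty(v)\mid X(u)=-1]\Big).
\]
Changing $X(u)$ can affect $v$ only if all interior nodes of $P(u,v)$ are open. These events are independent, so the derivative is at most $2I(G)$.

For the variance, fix $P=P(u,v)=(y_0,\dots,y_k)$, and let $f=\phi(C^t(u))$ and $g=\phi(C^t(v))$. Delete the edges of $P$, and let $\omega_i$ comprise the clocks and signals in the component of $y_i$. This component contains $B(y_i,P)$. Take an independent copy $\omega'$ of $\omega$. Let $\omega^{(i)}$, $\omega^{<i}$ and $\omega^{\le i}$ be obtained from $\omega$ by using $\omega'$ in coordinate $i$, in the coordinates below $i$, and in the coordinates up to $i$, respectively. We use a standard resampling identity (compare~\cite{Chatterjee}):
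\[
\Cov(f,g)=\frac12\sum_{i=0}^k\E\Big[\big(f(\omega)-f(\omega^{(i)})\big)\big(g(\omega^{<i})-g(\omega^{\le i})\big)\Big].
\]
It follows by telescoping $\E[f(\omega)(g(\omega)-g(\omega'))]$ and exchanging $\omega_i$ with $\omega_i'$ in the $i$th term.

The first difference vanishes unless $y_j$ is open in $\omega_j$ for all $j<i$. The second vanishes unless $y_j$ is open in $\omega_j$ for all $j>i$. Hence $\Cov(f,g)\le2\sum_i\prod_{j\ne i}\pi(y_j,P)$. Now sum over $u$ and $v$.
\end{proof}

Next we bound the probability of being open. Some twigs of $y$ announce their own signals before $y$ speaks, and never change. Their sum acts as a large random offset, which hides a shift of $\pm3$. The proof is in Appendix~\ref{app:concepts}.

\begin{lemma}\label{lem:open}
Let $B=B(y,P)$, and suppose that within $B$ the node $y$ has $k$ children, including $\ell$ leaves and $m$ twigs. Put $\Lambda(B)=\ln\sum_{u\in B}2^{d(u,y)+1}$. For an absolute constant $K_0$,
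\[
\pi(y,P)\le\frac{K_0\Lambda(B)}{\sqrt{1+m}},\qquad\text{and}\qquad
\pi(y,P)\le\frac{K_0}{\sqrt{1+m}}\quad\text{if }\ell\ge0.6(k+3).
\]
\end{lemma}

\section{Estimating the Final Margin}\label{sec:margin}

We now turn to $G_n$. All proofs for this section are in Appendix~\ref{app:margin}. The threshold is the ratio $\delta_n^*=\sigma_n/\mu_n$ of the two scales
\[
\sigma_n=\begin{cases}\sqrt n&\text{if }\gamma<1/2,\\ \sqrt{n\ln n}&\text{if }\gamma=1/2,\\ n^\gamma&\text{if }\gamma>1/2,\end{cases}
\qquad\qquad
\mu_n=\begin{cases}n&\text{if }\gamma<2/3,\\ n\ln n&\text{if }\gamma=2/3,\\ n^{3\gamma/2}&\text{if }\gamma>2/3.\end{cases}
\]

\begin{proposition}\label{prop:paths}
$\E I(G_n)=O(\mu_n)$ and $\E J(G_n)=O(\sigma_n^2)$.
\end{proposition}

For bounds in the other direction, we look for nodes that can gather a majority of followers between their first two rings. Below, $\varepsilon=\varepsilon(\gamma)>0$ is a constant fixed in Appendix~\ref{app:margin}.

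\begin{definition}
A node $x$ with $\ell$ leaves and $m$ twigs is a \emph{hub} if $\ell+m/15\ge(1/2+\varepsilon)\deg(x)$.
\begin{itemize}
\item A leaf of $x$ is \emph{early} if it rings before $\tau_x$. It is an \emph{ally} if it rings between the first two rings of $x$. It may be both.
\item A twig of $x$ is an \emph{ally} if its first ring lies between the first two rings of $x$, and precedes the first ring of its own leaf.
\item The hub $x$ is \emph{locked} if it has at least $\deg(x)/10$ early leaves and more than $\deg(x)/2$ allies.
\item To \emph{tilt} $x$ is to overwrite the signal of each of its leaves by $-1$, independently with probability $\ell^{-1/2}$.
\end{itemize}
\end{definition}

Whether $x$ is locked depends only on the clocks of $x$, its leaves, its twigs and their leaves. So distinct hubs of degree at least $3$ are locked independently.

\begin{lemma}\label{lem:hub}
There is $c_0>0$ such that every hub $x$ of sufficiently large degree, in any tree, satisfies the following.
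\begin{itemize}
\item[(a)] It is locked with probability at least $c_0$. If it is locked, its first announcement is final.
\item[(b)] $\E_GC^\infty(x)\ge c_0\min\{1,\delta\sqrt{\deg(x)}\}$.
\item[(c)] Let $D_x$ be the event that tilting $x$ changes $C^\infty(x)$ from $1$ to $-1$. Then $\Pr_G[D_x]+\E_GC^\infty(x)\ge c_0$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:exist}
There is $c_1\in(0,1]$ such that the following holds with $\ell_j=c_1(n/j)^\gamma$. For every fixed $j_0\ge1$ and all large $n$, with probability $1-O(1/j_0)$, the tree $G_n$ contains distinct nodes $x_j$, for $j_0\le j\le n^{1/3}$, such that $x_j$ has at least $\ell_j$ leaves and at least $\ell_j$ twigs. If $\gamma\ge1/2$, they can all be taken to be hubs.
\end{lemma}

Every node has nonnegative mean, and leaves end in agreement with their parents. So when the nodes $x_j$ exist,
\begin{equation}\label{eq:leaves}
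\E_GS\ge\sum_j\ell_j\,\E_GC^\infty(x_j).
\end{equation}

\section{Stabilizing Quickly in Every Tree}\label{sec:stable}

In this section $G$ is any tree and $\delta\in[0,1/2]$. By Lemma~\ref{lem:chain}, Theorem~\ref{thm:time} amounts to ruling out long chains. A general tree need not have twigs, so we need another obstacle.

A \emph{side} is either $G$ itself or a component left by deleting one edge. For an edge $wx$, let $G_{w|x}$ be the side containing $w$ after deleting $wx$. A side is \emph{quiet at time $t$} if all chains contained in it end by time $t$.

\begin{definition}
For an interior node $x$ of a path $P$, let $F^t(x)=\frac12X(x)+\sum_{w\sim x,\,w\notin P}C^t(w)$. An edge $xy$ between interior nodes of $P$ is a \emph{wall at time $t$} if $C^t(x)$, $C^t(y)$, $F^t(x)$ and $F^t(y)$ are all positive.
\end{definition}

\begin{lemma}\label{lem:wall}
Given any clocks with $\tau_x,\tau_y\le t$, the edge $xy$ is a wall at time $t$ with probability at least $1/16$. If it is a wall, and $G_{w|z}$ is quiet at time $t$ for both $z\in\{x,y\}$ and all neighbors $w\notin P$ of $z$, then neither $x$ nor $y$ changes after time $t$.
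\end{lemma}
\begin{proof}
Given the clocks, the signs of the four quantities are odd, nondecreasing, $\pm1$-valued functions of the signals. Each is positive with probability at least $1/2$. Increasing events of independent variables are positively correlated by Harris's inequality~\cite{Harris}, which gives the first claim.

For the second, suppose a neighbor $w\notin P$ of $z$ changes after time $t$. The chain ending with this change is not contained in $G_{w|z}$, so its last edge is $zw$. Hence $w$ changes to the current value of $z$. Therefore $F(x)$ and $F(y)$ cannot decrease while $x$ and $y$ both announce $1$. During that time each $z\in\{x,y\}$ sees a total of at least $F(z)+1-1>0$, so neither can be the first to change.
\end{proof}

Most sides hanging off a long path are much smaller than the tree containing it. Once they are quiet, walls make every chain short, and so the larger tree becomes quiet soon afterwards. Appendix~\ref{app:stable} turns this into an induction that proves Theorem~\ref{thm:time}.

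\section{Wrapping Up: The Threshold}\label{sec:wrapup}

We now prove the three parts of Theorem~\ref{thm:main}. The ``if and only if'' follows from (a), (b) and monotonicity in $\delta$. Corollary~\ref{cor:linear} is proved in Appendix~\ref{app:wrapup}.

\subsection{Above the Threshold}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By monotonicity, it is enough to show that $\liminf_np_n(\lambda\delta_n^*)\to1$ as $\lambda\to\infty$. Fix $j_0$ and $\lambda\ge1$, and let $\delta=\lambda\delta_n^*$. We claim that if the nodes of Lemma~\ref{lem:exist} exist and $n$ is large, then $\E_GS\ge f(\lambda)\sigma_n$, where $f(\lambda)\to\infty$ as $\lambda\to\infty$.

For $\gamma<2/3$, we have $\E_GS\ge2\delta n=2\lambda\sigma_n$. For $\gamma\ge2/3$, \eqref{eq:leaves} and Lemma~\ref{lem:hub}(b) give
\[
\E_GS\ge c_0\sum_{j_0\le j\le n^{1/3}}\ell_j\min\{1,\delta\sqrt{\ell_j}\}.
\]
If $\gamma=2/3$, then $\delta\sqrt{\ell_j}\le\lambda/\ln n\le1$, so the sum is $\Omega(\delta n\sum_j1/j)=\Omega(\lambda\sigma_n)$. If $\gamma>2/3$, then $\delta\sqrt{\ell_j}\ge\sqrt{c_1}$ for $j\le\lambda^2$, so the sum is $\Omega(\sigma_n\sum_{j_0\le j\le\lambda^2}j^{-\gamma})$. This proves the claim.

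By Chebyshev's inequality and Propositions~\ref{prop:moments} and~\ref{prop:paths}, $\Pr[S\le0]=O(1/j_0)+O(f(\lambda)^{-2})$. Let $\lambda\to\infty$, and then $j_0\to\infty$.
\end{proof}

\subsection{At the Threshold}

The plan is to make the margin negative by changing the law of the signals, while keeping the second moment of the likelihood ratio bounded.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $\delta=\lambda\delta_n^*$. If $\gamma<1/2$, the density of the signals with bias $\delta$ with respect to those with bias $-\delta$ has second moment $(1+O(\delta^2))^n=e^{O(\lambda^2)}$. Oddness and Cauchy--Schwarz give $\Pr[S>0]^2\le e^{O(\lambda^2)}\Pr[S<0]$, which proves the claim.

Now let $\gamma\ge1/2$. By Markov's inequality, there are constants $K$ and $j_0$ such that, with probability at least $1/2$, the tree contains the hubs of Lemma~\ref{lem:exist} and satisfies $\E_GS\le K\lambda\sigma_n$ and $\Var_GS\le K\sigma_n^2$. Fix such a tree. For a large constant $A$, put
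\[
q_j=\begin{cases}A/\sqrt{j\ln n}&\text{if }\gamma=1/2,\\ \mathbf 1\{j\le A\}&\text{if }\gamma>1/2,\end{cases}
\qquad\qquad Q=\sum_{j_0\le j\le n^{1/3}}q_j\ell_j .
\]
For large $n$ we have $q_j\le1$ and $\sum_jq_j^2\le A^2$. Also $\liminf_nQ/\sigma_n\to\infty$ as $A\to\infty$. So, using Chebyshev's inequality, we can fix $A$ such that for all large $n$,
\[
Q\ge\sigma_n\ge\max_j\ell_j,\qquad \E_GS\le c_0Q/4,\qquad {\Pr}_G[S\ge c_0Q/2]\le c_0^2/64 .
\]

Take independent Bernoulli variables $\xi_j$ with means $q_j$, and tilt every $x_j$ with $\xi_j=1$. Let $S'$ be the resulting margin, with the same clocks. Tilting only lowers signals. So if $\xi_j=1$ and $D_{x_j}$ occurs, the final announcements of the leaves of $x_j$ drop from $1$ to $-1$, whichever other hubs are tilted. Thus
\[
S'\le S-2U,\qquad\text{where}\quad U=\sum_j\ell_j\xi_j\mathbf 1_{D_{x_j}}.
\]
By Lemma~\ref{lem:hub}(c) and~\eqref{eq:leaves}, $\E_GU\ge c_0Q-\E_GS\ge c_0Q/2$. Also $\E_GU^2\le Q^2+\sum_jq_j\ell_j^2\le2Q^2$. The Paley--Zygmund inequality gives $\Pr_G[U\ge c_0Q/4]\ge c_0^2/32$. Hence $\Pr_G[S'<0]\ge c_0^2/64$.

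It remains to compare the two laws. Overwriting one signal with probability $\ell^{-1/2}$ gives a density whose second moment is $1+\ell^{-1}\frac{1/2+\delta}{1/2-\delta}\le1+3/\ell$. Tilting a hub therefore gives second moment at most $e^3$, and doing so with probability $q_j$ gives at most $1+e^3q_j^2$. Different hubs have different leaves, so the full density has second moment at most $\exp(e^3A^2)$. By Cauchy--Schwarz, $\Pr_G[S<0]\ge(c_0^2/64)^2\exp(-e^3A^2)$, a positive constant.
\end{proof}

\subsection{Below the Threshold}

Here we need the unbiased margin to avoid a neighborhood of zero. The proof, in Appendix~\ref{app:wrapup}, applies Bessel's inequality to the early leaves of the locked hubs.

\begin{lemma}\label{lem:smallball}
Let $\delta=0$. Then $\Pr[S=0]\to0$. If $\gamma\ge1/2$, then $\Pr[|S|\le L]\to0$ for every $L=o(\sigma_n)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
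By symmetry and Lemma~\ref{lem:smallball}, $p_n(0)\to1/2$. If $\gamma<1/2$, the laws of the signals with biases $\delta$ and $0$ are at total variation distance $O(\delta\sqrt n)=o(1)$, and we are done.

If $\gamma\ge1/2$, couple the two margins monotonically, so that $S_\delta\ge S_0$. By Propositions~\ref{prop:moments} and~\ref{prop:paths}, $\E[S_\delta-S_0]=O(\delta\mu_n)=o(\sigma_n)$. Choose $L>0$ with $\delta\mu_n=o(L)$ and $L=o(\sigma_n)$. By Markov's inequality and Lemma~\ref{lem:smallball},
\[
0\le p_n(\delta)-p_n(0)\le\Pr[|S_0|\le L]+\Pr[S_\delta-S_0>L]=o(1).\qedhere
\]
\end{proof}

\appendix

\section{Omitted Proofs From Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
We induct over the rings. A first announcement is a chain with one node. Otherwise, suppose $v$ changes from $-s$ to $s$ at time $t$, and let $t'$ be its previous ring. Its signal and offset are constant, so some neighbor $x$ changed to $s$ at a time $t''\in(t',t)$. That change ends a chain $x_0,\dots,x_k=x$. If $k\ge1$, then $x_{k-1}$ held $s$ at time $t''$ while $v$ held $-s$, so $x_{k-1}\ne v$. Since $G$ is a tree, $x_0,\dots,x_k,v$ is a path. It is a chain because $t$ is the first ring of $v$ after $t''$, provided that $x$ still holds $s$ at time $t$. We can ensure this by choosing $x$ with $sC^t(x)>sC^{t'}(x)$, and such a neighbor exists because the total seen by $v$ moved towards $s$.
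\end{proof}

\section{Omitted Proofs From Section~\ref{sec:concepts}}\label{app:concepts}

Call a twig $w$ of $y$ a \emph{coin} if $\tau_w<\tau_y$ and the first ring of its leaf lies between the first two rings of $w$. A coin first announces $X(w)$, as both its neighbors are silent, and its leaf copies this. From then on the leaf and the tie-breaking rule outvote $y$. So a coin announces $X(w)$ forever. Being a coin depends only on the clocks. Given $\tau_y$, the twigs are coins independently, each with probability
\begin{equation}\label{eq:coin}
r=\int_0^{\tau_y}\tfrac12e^{-2s}\,ds=\tfrac14(1-e^{-2\tau_y}).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:open}]
Suppose $N$ is a function of the clocks such that, for all signals and both offsets $\pm3$, the node $y$ never changes after its $N$th ring. We first show that
\begin{equation}\label{eq:N}
\Pr[y\text{ is open}]=O\big(\|N\|_3/\sqrt{1+m}\big).
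\end{equation}

Condition on the clocks, and on all signals except those of the coins. Let $m'$ be the number of coins and $Z$ the sum of their signals. With offset $h$, the $i$th announcement of $y$ is a nondecreasing $\pm1$-valued function of $h+Z$ alone. It therefore differs between $h=-3$ and $h=3$ for at most six values of $Z$. Since $\delta\le1/4$, each value has probability $O((1+m')^{-1/2})$. A union bound over $i\le N$ and H\"older's inequality give
\[
\Pr[y\text{ is open}]=O\big(\E[N(1+m')^{-1/2}]\big)=O\Big(\|N\|_3\,\big(\E(1+m')^{-3/4}\big)^{2/3}\Big).
\]
Given $\tau_y$, the variable $m'$ is binomial, so $\E[(1+m')^{-1}\mid\tau_y]\le1/((1+m)r)$. By~\eqref{eq:coin}, $\E r^{-3/4}<\infty$. Jensen's inequality now gives $\E(1+m')^{-3/4}=O((1+m)^{-3/4})$, and~\eqref{eq:N} follows.

For the first bound, Lemma~\ref{lem:chain} lets us take $N$ to be the number of rings of $y$ up to time $T^*=\max_{u\in B}T(u,y)$. By~\eqref{eq:mgf}, $\E e^{T^*/2}\le e^{\Lambda(B)}$. Hence
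\[
\Pr[N>i]\le\Pr[T^*>i/2]+\Pr[\mathrm{Poisson}(i/2)>i]\le e^{\Lambda(B)-i/4}+e^{-\Omega(i)},
\]
and $\|N\|_3=O(\Lambda(B))$.

For the second bound, let $N$ be the first $i$ such that at least $0.9\ell$ leaves of $y$ ring between its $i$th and $(i+1)$st rings. These leaves agree with $y$ for as long as $y$ does not change. They outvote all other children and the offset, since $1.8\ell>k+3$. So $y$ never changes again. The intervals between rings succeed independently. An interval has length at least $3$ with probability $e^{-3}$, and then it succeeds with probability at least $1/2$ by Markov's inequality, as $e^{-3}<0.05$. Thus $\|N\|_3=O(1)$.
\end{proof}

\section{Omitted Proofs From Section~\ref{sec:margin}}\label{app:margin}

\paragraph*{Growing the Tree in Continuous Time.} We use the embedding of Pittel~\cite{Pittel}, which is also used in~\cite{BIMW}. Its time has nothing to do with the clocks of the dynamics. Start from one node, and let a node with $k$ children give birth at rate $\gamma k+1-\gamma$. Let $\cT(a)$ be the tree at time $a$, and let $b_i$ be the birth time of the $i$th node. Then $G_i=\cT(b_i)$.

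A tree with $i$ nodes has total birth rate $i-\gamma$, whatever its shape. So the gaps $b_{i+1}-b_i$ are independent exponentials of rates $i-\gamma$, and they are independent of the sequence $(G_i)$. In particular, $\E b_n=\ln n+O(1)$ and $\Var b_n=O(1)$. Let $\kappa\in(0,1]$ be a constant chosen below. By Chebyshev's inequality and pigeonhole, there is a deterministic $\theta=\ln n+O(1)$ such that
\[
\cW=\{\theta-\kappa\le b_n\le\theta\}
\]
has probability $\Omega(1)$. Conditioning on $\cW$ does not change the law of $G_n$.

The \emph{age} of a node is the time since its birth. Call a leaf \emph{old} if its age is at least $\kappa$, and call a twig old if its leaf is old. On $\cW$, the tree $G_n$ is contained in $\cT(\theta)$, and the old leaves and old twigs of $\cT(\theta)$ are leaves and twigs of $G_n$.

Put $\beta=(1-\gamma)/\gamma$. The future births of a node that now has $k$ children have a classical description. Draw $W\sim\mathrm{Gamma}(\beta+k,1)$, and use a Poisson process of intensity $W\gamma e^{\gamma s}$, where $s$ is the elapsed time. Indeed, after $i$ births the conditional mean of $W$ is $(\beta+k+i)e^{-\gamma s}$, which gives the right birth rate.

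So, given $W\sim\mathrm{Gamma}(\beta,1)$, the ages $a'\in(0,a)$ of the children of the root of $\cT(a)$ form a Poisson process of intensity
\begin{equation}\label{eq:intensity}
W\gamma e^{\gamma(a-a')}\,da',
\end{equation}
and a child of age $a'$ carries an independent copy of $\cT(a')$. This child is a leaf with probability $e^{-(1-\gamma)a'}$. Let $\nu=We^{\gamma a}$ and $a\ge3$. Given $W$, the numbers of children, old leaves and old twigs of the root are Poisson variables, whose means are respectively
\begin{equation}\label{eq:means}
\text{at most }\nu,\qquad \gamma(e^{-\kappa}-e^{-a})\nu,\qquad\text{and at least }\eta\nu.
\end{equation}
Here $\eta>0$ depends on $\gamma$ but not on $\kappa$: it is enough to count twigs of age in $[2,3]$ whose leaf has age at least $1$. We fix $\kappa$ and $\varepsilon$ so small that
\begin{equation}\label{eq:kappa}
\gamma e^{-\kappa}+\eta/15>1/2+2\varepsilon\quad\text{if }\gamma\ge1/2,\qquad\text{and}\qquad \gamma e^{-\kappa}>0.65\quad\text{if }\gamma\ge2/3.
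\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:paths}]
For a rooted tree $B$ with ages, let $\bar\pi(B)$ be the minimum of $1$ and the applicable bounds of Lemma~\ref{lem:open}, where $\ell$ and $m$ count only old leaves and old twigs. Define $\bar I$ and $\bar J$ like $I$ and $J$, using the paths and branches of $\cT(\theta)$ and $\bar\pi$ in place of $\pi$. On $\cW$, passing from a branch of $\cT(\theta)$ to the corresponding branch of $G_n$ keeps the old leaves and twigs, and cannot increase $k$ or $\Lambda$. So $I(G_n)\le\bar I$ and $J(G_n)\le\bar J$ on $\cW$. As $\cW$ is independent of $G_n$ and has probability $\Omega(1)$, it suffices to bound $\E\bar I$ and $\E\bar J$.

\medskip\noindent\emph{Step 1: counting paths.} The multivariate Mecke equation~\cite[Chapter 4]{LP} says that for a Poisson process $\Pi$ of intensity $\zeta$ and any $f\ge0$,
\[
\E\sum_{z_1,\dots,z_r\in\Pi\text{ distinct}}f(z_1,\dots,z_r,\Pi\setminus\{z_1,\dots,z_r\})=\int\E f(z_1,\dots,z_r,\Pi)\,d\zeta^r.
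\]
Apply it at each node of a path, from the top down, to the children that lie on the path. The expected sum over paths becomes an integral over ages, in which the branches are independent and the branch at a node of age $a$ is a copy of $\cT(a)$. By~\eqref{eq:intensity}, an edge from age $a$ to age $a'$ contributes $\gamma e^{\gamma(a-a')}da'$, times the variable $W$ of its upper endpoint. The exponential factors telescope along a descending path.

For example, since $\gamma\E W=1-\gamma$, the expected number of nodes of $\cT(a)$ at depth $i\ge1$ with age in $da'$ is
\[
(1-\gamma)^ie^{\gamma(a-a')}\frac{(a-a')^{i-1}}{(i-1)!}\,da'.
\]
This has two consequences. First, summing over $i$, the ages of the non-root nodes of $\cT(\theta)$ have intensity $(1-\gamma)e^{\theta-a'}da'$. Second, depth $i$ of $\cT(a)$ has expected size at most $e^aa^i/i!$. Applying this to the subtrees of the root's children gives $\E[e^{\Lambda(\cT(a))}\mid W]=O((1+W)e^{3a})$. By Jensen's inequality, $\E[\Lambda(\cT(a))\mid W]=O(1+a+W)$.

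\medskip\noindent\emph{Step 2: one interior node.} An interior node of a path has one or two children on it. So if its age is $a$, it contributes a factor of at most
\[
\rho(a)=\E\big[(W+W^2)\,\bar\pi(\cT(a))\big].
\]
Let $a$ exceed a large constant, and condition on $W$. By~\eqref{eq:means}, \eqref{eq:kappa} and Chebyshev's inequality, the following hold except with probability $\min\{1,O(1/\nu)\}=O(\nu^{-1/2})$: we have $m\ge\eta\nu/2$, and if $\gamma\ge2/3$ we also have $\ell\ge0.6(k+3)$. Thus $\E[\bar\pi\mid W]=O((1+a+W)\nu^{-1/2})$, and $\E[\bar\pi\mid W]=O(\nu^{-1/2})$ if $\gamma\ge2/3$. Integrate over $W$, and use $\bar\pi\le1$ for bounded $a$. For all $a\ge0$ we get
\begin{equation}\label{eq:rho}
\rho(a)=O\big((1+a)e^{-\gamma a/2}\big),\qquad\text{and}\qquad\rho(a)=O(e^{-\gamma a/2})\quad\text{if }\gamma\ge2/3.
\end{equation}
In particular $R=\int_0^\infty\rho(a)\,da$ is finite.

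\medskip\noindent\emph{Step 3: summing.} A path consists of its top node $x$, of age $a$, and at most two descending arms. Sum over the number $i$ of interior nodes of an arm, their ordered ages, and the age $a'$ of its lower endpoint. One arm then contributes at most
\[
\sum_{i\ge0}\frac{R^i}{i!}\int_0^a\gamma e^{\gamma(a-a')}\,da'=O(e^{\gamma a}).
\]
If one interior node of the arm is the exempt node $z$ in the definition of $J$, then integrating over its age costs a further factor of at most $\gamma\beta a\le a$.

The node $x$ is interior exactly when there are two arms. So in expectation, the paths with top node $x$ contribute
\[
O\big(e^{\gamma a}+\rho(a)e^{2\gamma a}\big)\ \text{ to }\bar I,\qquad
O\Big((1+a)\big(e^{\gamma a}+\rho(a)e^{2\gamma a}\big)+e^{2\gamma a}\Big)=O(e^{2\gamma a})\ \text{ to }\bar J.
\]
The separate term $e^{2\gamma a}$ accounts for $z=x$. Finally, sum over the root and the other nodes $x$, using Step 1:
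\[
\E\bar J=O\Big(e^{2\gamma\theta}+\int_0^\theta e^{\theta-a}e^{2\gamma a}\,da\Big)=O(\sigma_n^2).
\]
By~\eqref{eq:rho}, the same formula bounds $\E\bar I$ once $e^{2\gamma a}$ is replaced by $(1+a)e^{3\gamma a/2}$ for $\gamma<2/3$, and by $e^{3\gamma a/2}$ for $\gamma\ge2/3$. In each case the result is $O(\mu_n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hub}]
Write $d=\deg(x)$. Since $m\le d$, a hub has $\ell\ge d/3$.

(a) Choose a constant $K$ with $(1-e^{-K})(1/2+\varepsilon)\ge1/2+\varepsilon/2$. With constant probability, $\tau_x\in[1/2,1]$ and the second ring of $x$ comes after $\tau_x+K$. Condition on such a clock of $x$. Each leaf is early with probability at least $1-e^{-1/2}>0.39$, and is an ally with probability at least $1-e^{-K}$. Each twig is an ally with probability at least $\int_{\tau_x}^{\tau_x+K}e^{-2s}ds\ge(1-e^{-K})/15$. So we expect at least $0.13d$ early leaves and $(1/2+\varepsilon/2)d$ allies. Different children are independent, so $x$ is locked with conditional probability $1-O(1/d)$.

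Every ally copies the first announcement of $x$ before $x$ rings again. It keeps that value for as long as $x$ does; for a twig, note that its leaf is silent until it copies the twig. The allies of a locked hub are a strict majority of its neighbors, so it never changes.

(b) By Lemma~\ref{lem:basic}, $C^\infty(x)$ has nonnegative mean given any clocks. So for both (b) and (c) it suffices, after decreasing $c_0$, to prove the bound given clocks that lock $x$. Then $C^\infty(x)=\sgn Y$, where
\[
Y=\tfrac12X(x)+\sum_{w\sim x}C^{\tau_x}(w).
\]
Before $\tau_x$ the components of $G-x$ evolve separately, so these terms are independent. At least $d/10$ neighbors have spoken, and each of them is correct with probability at least $1/2+\delta$. Thus $\sgn Y$ stochastically dominates the majority of an odd number $d'\ge d/10$ of independent signals. That majority has mean $\Omega(\min\{1,\delta\sqrt{d'}\})$. Indeed, its mean is $0$ at $\delta=0$ and has derivative $2d'\binom{d'-1}{(d'-1)/2}(1/4-\delta^2)^{(d'-1)/2}$, which is $\Omega(\sqrt{d'})$ for $\delta\le1/(4\sqrt{d'})$.

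(c) Let $Y'$ be the value of $Y$ after tilting. Each of $Y$ and $Y'$ is a sum of independent terms bounded by $1$. Each has variance $\Theta(d)$, where the lower bound comes from the early leaves. Tilting lowers the mean of each early leaf by at least $\ell^{-1/2}$, so $\E Y-\E Y'\ge\sqrt d/10$.

Now apply the Berry--Esseen theorem. If $\E Y\ge\sqrt d/20$, then $\E\sgn Y=\Omega(1)$. Otherwise $\E Y'\le-\sqrt d/20$, so $\Pr[Y'>0]\le1/2-\Omega(1)$. Since $\Pr[Y>0]\ge1/2$, in this case $D_x$ has probability $\Omega(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
Fix $k\le\sqrt n$, and condition on the growth up to time $b_{2k}$. At that time at least $k$ nodes have at most one child. Their later children, with their subtrees, are independent. They obey~\eqref{eq:intensity} and~\eqref{eq:means} with $a=\theta-b_{2k}$, where $W$ has shape $\beta$ or $\beta+1$.

Suppose $a\ge\ln(n/2k)-1$. With constant probability $W\ge1$, and then $\nu=\Omega((n/k)^\gamma)\to\infty$. By Poisson concentration and~\eqref{eq:kappa}, there are constants $c,p>0$ such that each of these $k$ nodes, independently with probability at least $p$, has both of the following properties in $\cT(\theta)$.
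\begin{itemize}
\item Its later children include at least $c(n/k)^\gamma$ old leaves and as many old twigs.
\item If $\gamma\ge1/2$, these old leaves and twigs already satisfy the hub inequality.
\end{itemize}
By Chebyshev's inequality, at least $pk/2$ nodes do so, except with probability $O(1/k)$. On $\cW$ they have the corresponding properties in $G_n$, where degrees can only be smaller.

On $\cW$ we also have $a\ge b_n-b_{2k}$. This difference has mean at least $\ln(n/2k)$ and variance $O(1/k)$. So the probability that $\cW$ holds and our supposition on $a$ fails is $O(1/k)$. Dividing by $\Pr[\cW]$, we find that $G_n$ has $pk/2$ such nodes with probability $1-O(1/k)$.

With probability $1-O(1/j_0)$ this holds for all powers of two $k\in[j_0,\sqrt n]$ at once. For each $j$ in increasing order, take the least power of two $k\ge2j/p$. It supplies at least $j$ nodes, so we can choose an unused one as $x_j$. Since $k\le4j/p$, the lemma holds with $c_1=\min\{1,c(p/4)^\gamma\}$.
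\end{proof}

\section{Omitted Proofs From Section~\ref{sec:stable}}\label{app:stable}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Assume that $n$ is large. By~\eqref{eq:mgf} and Markov's inequality, with probability $1-O(n^{-2})$ every path $P(u,v)$ satisfies
\begin{equation}\label{eq:regular}
k/2-4\ln n\le T(u,v)\le2k+8\ln n,\qquad\text{where } k=d(u,v)+1.
\end{equation}
Condition on such clocks. Set
\[
K=\big\lceil e^{\sqrt{\ln n\ln\ln n}}\big\rceil,\qquad R=\lceil64\ln n\rceil,\qquad t_j=K(30R)^j,\qquad j^*=\lceil\ln n/\ln K\rceil,
\]
and note that $K\ge2+8\ln n$. We show that with probability $1-O(1/n)$, for all $j\le j^*$, every side with at most $K^j$ nodes is quiet at time $t_j$.

\medskip\noindent\emph{Finding walls.} Fix $j<j^*$ and a path $P=(x_0,\dots,x_r)$, with $r=14Rt_j$, that lies in a side $H$ with at most $K^{j+1}$ nodes. Call $x\in P^\circ$ \emph{heavy} if it has a neighbor $w\notin P$ with $|G_{w|x}|>K^j$. The sides hanging off $P$ are disjoint. At most one of them is not contained in $H$, because the complement of $H$ is connected or empty. So there are at most $K$ heavy nodes.

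For each $i=1,\dots,R$, the nodes with indices in $[12it_j,12it_j+3t_j)$ span at least $K+1$ disjoint edges. Choose one, $e_i$, with no heavy endpoint. By Lemma~\ref{lem:basic} and~\eqref{eq:regular}, whether $e_i$ is a wall at time $t_j$ depends only on signals within distance $3t_j+1$ of $e_i$. The chosen edges are at distance more than $9t_j$ from each other, so these events are independent. Every node has rung by time $K$. By Lemma~\ref{lem:wall}, the probability that no $e_i$ is a wall is at most $(15/16)^R\le n^{-4}$. So with probability $1-O(1/n)$, some $e_i$ is a wall at time $t_j$ for every such $j$ and $P$. Assume this from now on.

\medskip\noindent\emph{The induction.} For $j=0$ the chains in question have one node, and they end by time $K$ by~\eqref{eq:regular}. Assume the claim for $j$, and consider a chain in a side with at most $K^{j+1}$ nodes. Suppose it has more than $r$ nodes. Then its initial segment $x_0,\dots,x_r$ contains a wall $e_i$. The sides hanging off $e_i$ have at most $K^j$ nodes, so they are quiet at time $t_j$. By Lemma~\ref{lem:wall}, the endpoints of $e_i$ never change after $t_j$. But they have indices at least $12t_j$, so by~\eqref{eq:regular} the chain changes them after time $t_j$. This is a contradiction.

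Hence the chain has at most $r$ nodes, and it ends by time $2r+8\ln n\le t_{j+1}$. This completes the induction.

Taking $j=j^*$, all changes in $G$ occur by time $t_{j^*}=\exp(O(\sqrt{\ln n\ln\ln n}))$. Except with probability $e^{-\Omega(n)}$, there are at most $2nt_{j^*}$ rings by then.
\end{proof}

\section{Omitted Proofs From Section~\ref{sec:wrapup}}\label{app:wrapup}

\begin{proof}[Proof of Lemma~\ref{lem:smallball}]
Since $j_0$ is arbitrary, it suffices to prove both claims uniformly over trees that contain the nodes of Lemma~\ref{lem:exist}, for each fixed $j_0$.

The node $x_{j_0}$ has at least $\ell_{j_0}\to\infty$ twigs. By~\eqref{eq:coin}, its number $m'$ of coins tends to infinity in probability. Given the clocks and all other signals, $S$ is strictly increasing in the signal of each coin. So $\{S=0\}$ is an antichain, and by Sperner's theorem it has conditional probability $O((1+m')^{-1/2})$. This proves the first claim.

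Now let $\gamma\ge1/2$. We may increase $L$ so that $L\ge\sqrt n$. Put $u_j=\min\{1,\ell_j/L\}$. Then $\sum_ju_j^2\to\infty$. Indeed, if $\gamma>1/2$, then for each fixed $j$ we eventually have $u_j=1$. If $\gamma=1/2$, the sum is $\Omega(n\ln n/L^2)$. The hubs are locked independently, each with probability at least $c_0$. By Chebyshev's inequality,
\[
U=\sum_{j:\ x_j\text{ locked}}u_j^2\to\infty\quad\text{in probability.}
\]

Condition on the clocks. Let $q$ be the conditional probability that $|S|\le L$, and let
\[
g=\max\{-1,\min\{1,S/(2L)\}\}.
\]
Consider a locked hub $x_j$ with $k_j$ early leaves. Write the total that it sees at its first ring as $\sqrt{k_j}(Z_j+Y_j)$, where $\sqrt{k_j}Z_j$ is the sum of the signals of the early leaves. The remainder $\sqrt{k_j}Y_j$ does not depend on these signals. It is a sum of at most $\deg(x_j)$ independent centered terms bounded by $1$, so $\E Y_j^2\le10$.

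Fix a constant $K$, and condition also on all signals other than those of the early leaves of $x_j$. The whole trajectory of $x_j$ is determined by $\sgn(Z_j+Y_j)$, and hence so is $S$. If $|Y_j|\le K$ and $n$ is large, both signs are possible, and the two values of $S$ satisfy $S^+\ge S^-+2\ell_j$. If moreover one of them lies in $[-L,L]$, the two values of $g$ differ by at least $u_j/2$. In that case the conditional mean of $gZ_j$ is at least
\[
\frac{u_j}2\,\E\big[Z_j\mathbf 1\{Z_j>-Y_j\}\big]\ge\frac{u_j}2\,\E\big[Z_j\mathbf 1\{Z_j>K\}\big]\ge c_Ku_j,
\]
where $c_K>0$ by the central limit theorem. In all other cases it is nonnegative, since $g$ is nondecreasing in $Z_j$. The favorable case includes the event $\{|S|\le L,\ |Y_j|\le K\}$. So, given only the clocks,
\[
\E[gZ_j]\ge c_Ku_j\,(q-10/K^2).
\]
The $Z_j$ are orthonormal and $|g|\le1$, so Bessel's inequality gives $\sum_j\E[gZ_j]^2\le1$. Therefore $q\le10/K^2+1/(c_K\sqrt U)$. Since also $q\le1$, averaging over the clocks gives $\limsup_n\Pr_G[|S|\le L]\le10/K^2$. Finally let $K\to\infty$.
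\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Replace $\delta$ by $\min\{\delta,1/4\}$, which is at least $\delta/2$. By monotonicity, it suffices to treat $\delta\le1/4$ and all steps from $n\ln(3/\delta)$ on. Constants in this proof may depend on $\delta$.

Let $N^t$ be the number of correct announcements at time $t$. For $t\ge\ln(2/\delta)$, Lemma~\ref{lem:basic} gives $\E_GN^t\ge(1/2+\delta)(1-e^{-t})n\ge(1/2+\delta/2)n$. By Propositions~\ref{prop:moments} and~\ref{prop:paths},
\[
\Pr[N^t<(1/2+\delta/4)n]=O(\sigma_n^2/n^2)=n^{-\Omega(1)}.
\]
By the proof of Theorem~\ref{thm:time}, with high probability nothing changes after a deterministic time $n^{o(1)}$. Take a union bound over a grid of spacing $\delta/8$, from $\ln(2/\delta)$ until that time. With high probability $N^t\ge(1/2+\delta/4)n$ at all grid points, and each grid interval contains fewer than $\delta n/4$ rings. Then $N^t>n/2$ for all $t\ge\ln(2/\delta)$. Finally, with high probability there are fewer than $n\ln(3/\delta)$ rings by time $\ln(2/\delta)$.
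\end{proof}

\end{document}
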